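\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AH}{\mathcal{A}_{\mathrm{H}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\skal}[2]{\langle\,#1\,|\,#2\,\rangle}

\title{A Lexicographic Proof of the Gelfand--Naimark Theorems
for Ordered $^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"otz proved that the order of a $\sigma$-bounded Archimedean ordered vector
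space is induced by its extremal positive linear functionals. From this he
obtained faithful representations of $\sigma$-bounded closed ordered
$^*$-algebras as operators and, in the radical commutative case, as functions.
We give short proofs of all three theorems that use no compactness argument and
no theory of pure states. The only tool is the usual proof of the Hahn--Banach
theorem, in which we always take the largest admissible value. A two-line
perturbation shows that the resulting functional is extremal. For commutative
algebras we first enlarge the positive cone so that every element becomes
bounded, and then a single derivative shows that the functional is multiplicative.
\end{abstract}

\section{Introduction}

Throughout, a $^*$-algebra is an associative complex algebra $\A$ with a unit
$\Unit$ and an antilinear involution that reverses products. It is called
\emph{ordered} if its Hermitian elements form an ordered vector space $\AH$ in
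which $\Unit \ge 0$, and $a^*b\,a \ge 0$ whenever $a \in \A$ and $b \ge 0$.
Algebras of functions and of possibly unbounded operators are ordered in a
natural way, and one would like to know when an abstract ordered $^*$-algebra is
of one of these two types.

For $C^*$-algebras the answer goes back to Gelfand and Naimark \cite{GN}, and
Kadison \cite{Kad} based such representation theorems on ordered vector spaces
with an order unit. Sch\"otz \cite{Sch19} replaced the order unit by a countable
dominating family, which allows for unbounded elements. His main results are
Theorem~3.9 of \cite{Sch19} on extremal positive linear functionals, and the two
representation theorems 4.10 and 4.29 derived from it. His proof describes the
normal topology explicitly, separates a point from the positive cone, and
decomposes the separating functional by means of the Banach--Alaoglu and
Krein--Milman theorems. In the commutative case, an extension theorem and a study
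of variances then show that pure states are multiplicative. The commutative
theorem reappears in \cite{Sch24} as an application of a more general
representation by almost everywhere defined functions. That approach requires a
localization of the ring, and an approximation of square roots to see that
products of positive elements are positive.

The purpose of this note is to prove the three theorems, under their original
hypotheses, without any of these steps. Section~\ref{sec:pre} fixes the
terminology and recalls why the linear functionals below a sublinear one have a
lexicographically greatest element $\omega$. Everything else follows by testing
the maximality of $\omega$ against suitable competitors. In
Section~\ref{sec:order} these are of the form $\omega \pm (\rho - \mu\omega)$,
which gives extremality and thus Theorem~\ref{thm:vs}. Section~\ref{sec:alg}
contains the representation as operators, Theorem~\ref{thm:op}, and the one as
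functions, Theorem~\ref{thm:fun}. For the latter, the competitors are the
normalizations of $x \mapsto \omega\big((\Unit+ta)^2x\big)$, and extremal
functionals are not needed at all. In particular, we neither use nor reprove the
auxiliary result \cite[Thm.~4.25]{Sch19} on pure states.

Several ingredients are borrowed. The recursion in Lemma~\ref{lem:seq} is
Sch\"otz's, and we also keep his short argument for
\textit{iv.)}~$\Rightarrow$~\textit{ii.)} in Theorem~\ref{thm:vs} and his use of
the GNS construction. The set $K$ of Section~\ref{sec:order} is a cap in the
sense of Choquet; such caps are used for the same purpose in
\cite[Sec.~12.4]{Schm} and \cite[Prop.~3.3]{Sch19}. Lemma~\ref{lem:HB} is
classical, see \cite{LT} for extreme Hahn--Banach extensions in much greater
generality. Proposition~\ref{prop:char} is a special case of Jacobi's
representation theorem \cite{Jac}, for which there are proofs by semiorderings
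\cite[Ch.~5]{Mar} and by pure states \cite{BSS}; the one given here is a
Rayleigh quotient argument. The cone \eqref{eq:C} is built as in the proof of the
abstract Positivstellensatz \cite[Sec.~5.3]{Mar}, and increasing unions of this
kind occur in \cite[Sec.~3]{CMN}. What appears to be new is the use of this cone
to reduce the commutative theorem to the bounded case, and the derivation of both
extremality and multiplicativity from lexicographic maximality. None of the cited
results is used without proof.

\section{Preliminaries}\label{sec:pre}

A \emph{cone} in a real vector space $V$ is a subset $C$ that contains $0$ and is
closed under sums and under multiplication with non-negative scalars. We write
$x \preceq y$ for $y - x \in C$; this relation need not be antisymmetric. An
\emph{ordered vector space} is a real vector space $V$ with a distinguished cone
$V^+$ for which it is antisymmetric, and we then write $\le$ instead. Such a
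space is \emph{Archimedean} if $x \le 0$ whenever there is $e \in V^+$ with
$x \le \epsilon e$ for all $\epsilon > 0$. It is \emph{$\sigma$-bounded} if it has
a \emph{dominating sequence}, i.e.\ elements $0 \le e_1 \le e_2 \le \dots$ such
that every $x \in V$ satisfies $-e_n \le x \le e_n$ for some $n \in \NN$.

A linear functional $\omega$ on $V$ is \emph{positive} if it is non-negative on
$V^+$. A positive $\omega$ is \emph{extremal} if every positive $\rho$ for which
$\omega - \rho$ is positive equals $\mu\omega$ for some $\mu \in [0,1]$. The
order is \emph{induced} by a family of positive linear functionals if for each
$v \in V \setminus V^+$ some member of the family is strictly negative on $v$.
A subset $S$ of $V$ is \emph{saturated} if $x \le y \le z$ and $x,z \in S$ imply
$y \in S$. The absorbing, balanced, convex and saturated sets form a basis of
$0$-neighbourhoods of the \emph{normal topology}. This topology enters only
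because it occurs in the statement of Theorem~\ref{thm:vs}.

Let $(x_i)_{i\in I}$ be a basis of $V$ indexed by a well-ordered set, and let $K$
be a set of linear functionals on $V$. We call $\omega \in K$ the
\emph{lexicographic maximum} of $K$ if, for all $\rho \in K$ and $i \in I$,
\begin{equation}\label{eq:lex}
  \rho(x_j) = \omega(x_j) \text{ for all } j < i
  \quad\Longrightarrow\quad
  \rho(x_i) \le \omega(x_i).
\end{equation}
Recall that $p \colon V \to \RR$ is \emph{sublinear} if $p(x+z) \le p(x)+p(z)$
and $p(tx) = t\,p(x)$ for all $x,z \in V$ and $t \ge 0$.

\begin{lemma}[Hahn--Banach]\label{lem:HB}
Let $p$ be sublinear on $V$ and let $(x_i)_{i \in I}$ be a well-ordered basis
with first element $y$. Then the set of linear functionals $\rho \le p$ has a
lexicographic maximum $\omega$, and $\omega(y) = p(y)$.
\end{lemma}

\begin{proof}
We construct $\omega$ by transfinite recursion. Suppose that $\omega$ is defined
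and satisfies $\omega \le p$ on the span $E$ of the $x_j$ with $j < i$, and set
\[
  \omega(x_i) := \inf_{x \in E}\big( p(x + x_i) - \omega(x) \big).
\]
For $x,z \in E$ we have $\omega(x) + \omega(z) \le p(x+z) \le p(x+x_i) + p(z-x_i)$,
and therefore
\[
  \omega(z) - p(z - x_i) \le \omega(x_i) \le p(x+x_i) - \omega(x).
\]
So the infimum is finite, and by positive homogeneity $\omega \le p$ holds on
$E + \RR x_i$. The inequality persists at limit stages, because each vector
involves only finitely many basis elements. If $\rho \le p$ agrees with $\omega$
on $E$, then $\rho(x_i) \le p(x+x_i) - \omega(x)$ for all $x \in E$, which gives
\eqref{eq:lex}. In the first step $E = \{0\}$, so $\omega(y) = p(y)$.
\end{proof}

\section{Construction of Extremal Positive Linear Functionals}\label{sec:order}

We are going to apply Lemma~\ref{lem:HB} to two different cones, both times in
the following setting.

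\begin{definition}
Let $C$ be a cone in a real vector space $V$. A sequence
$0 \preceq u_1 \preceq u_2 \preceq \dots$ is \emph{exhausting} for $C$ if for
every $x \in V$ there are $t > 0$ and $n \in \NN$ with $x \preceq t u_n$. Given
such a sequence, $K$ denotes the set of linear functionals $\rho$ on $V$ that are
non-negative on $C$ and satisfy $\rho(u_n) \le 1$ for all $n \in \NN$.
\end{definition}

\begin{lemma}\label{lem:max}
Let $(u_n)_{n\in\NN}$ be exhausting for $C$, and let $y \in V$ be such that
$y \preceq t u_n$ fails for all $t \in {]0,1[}$ and $n \in \NN$. Then, with
respect to some well-ordered basis $(x_i)_{i \in I}$ of $V$, the set $K$ has a
lexicographic maximum $\omega$, and $\omega(y) \ge 1$.
\end{lemma}

\begin{proof}
Put $p(x) := \inf\{\, t > 0 \mid x \preceq t u_n \text{ for some } n \,\}$. This
is finite, and it is sublinear because $(u_n)_{n\in\NN}$ is increasing. Every
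$\rho \in K$ satisfies $\rho \le p$. Conversely, a linear $\rho \le p$ lies in
$K$, since $p(-c) = 0$ for $c \in C$ and $p(u_n) \le 1$. By assumption
$p(y) \ge 1$, so $y \neq 0$. Apply Lemma~\ref{lem:HB} to a well-ordered basis
that begins with $y$.
\end{proof}

The next lemma, taken from the proof of \cite[Thm.~3.9]{Sch19}, is the only place
where $\sigma$-boundedness and the Archimedean property are used.

\begin{lemma}\label{lem:seq}
Let $V$ be a $\sigma$-bounded Archimedean ordered vector space and
$v \in V \setminus V^+$. Then there is an exhausting sequence $(u_n)_{n\in\NN}$
for $V^+$ with $v + u_n \notin V^+$ for all $n \in \NN$.
\end{lemma}

\begin{proof}
Let $(e_n)_{n\in\NN}$ be a dominating sequence and $u_0 := 0$. If
$v + u_{n-1} \notin V^+$, then by the Archimedean property there is
$\delta_n > 0$ with $v + u_{n-1} + \delta_n e_n \notin V^+$. Set
$u_n := u_{n-1} + \delta_n e_n$. This sequence is exhausting because
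$e_n \le \delta_n^{-1} u_n$.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.9]{Sch19}}]\label{thm:vs}
For a $\sigma$-bounded ordered vector space $V$, these four conditions are
equivalent:
\begin{itemize}
  \item[i.)] $V$ is Archimedean.
  \item[ii.)] The cone $V^+$ is closed in the normal topology.
  \item[iii.)] The extremal positive linear functionals induce the order of $V$.
  \item[iv.)] The positive linear functionals induce the order of $V$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{i.)} $\Rightarrow$ \textit{iii.)}: Given $v \in V \setminus V^+$, take
$(u_n)_{n\in\NN}$ from Lemma~\ref{lem:seq}. Then Lemma~\ref{lem:max} applies to
$C = V^+$ and $y = -v$, and yields a lexicographic maximum $\omega$ of $K$ with
$\omega(v) \le -1$. We claim that $\omega$ is extremal.

Let $\rho$ and $\omega - \rho$ be positive. The increasing sequences $\rho(u_n)$
and $\omega(u_n)$ have limits $\mu$ and $\lambda$ with
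$0 \le \mu \le \lambda \le 1$. For $\eta := \rho - \mu\omega$, both
\[
  \omega + \eta = (1-\mu)\,\omega + \rho
  \qquad\text{and}\qquad
  \omega - \eta = (\omega - \rho) + \mu\,\omega
\]
are positive. Their values on $u_n$ thus increase to
$(1-\mu)\lambda + \mu \le 1$ and to $\lambda - \mu(1-\lambda) \le 1$,
respectively, so $\omega \pm \eta \in K$. If $\eta$ were not zero, one of these
two functionals would violate \eqref{eq:lex} at the first index $i$ with
$\eta(x_i) \neq 0$. Hence $\rho = \mu\omega$.

The remaining implications are routine, with
\textit{iii.)} $\Rightarrow$ \textit{iv.)} being obvious.

\textit{iv.)} $\Rightarrow$ \textit{ii.)}: For $v \notin V^+$ choose a positive
$\omega$ with $\omega(v) = -1$. The set $U := \omega^{-1}\big({]{-1},1[}\big)$ is
absorbing, balanced, convex and saturated, and $v + U$ does not meet $V^+$.

\textit{ii.)} $\Rightarrow$ \textit{i.)}: If $x \le \epsilon e$ for all
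$\epsilon > 0$, then $-x$ is the limit of the elements $\epsilon e - x \in V^+$
for $\epsilon \to 0$, so $x \le 0$.
\end{proof}

\section{Faithful Representations of Ordered $^*$-Algebras}\label{sec:alg}

As in \cite{Sch19}, an ordered $^*$-algebra $\A$ is \emph{$\sigma$-bounded} if
$\AH$ is so, and \emph{closed} if $\AH$ is Archimedean. It is \emph{radical} if,
for commuting $a,b \in \AH$, the inequalities $a \ge \Unit$ and $ab \ge 0$ imply
$b \ge 0$.

For a pre-Hilbert space $\Dom$, let $\mathcal{L}^*(\Dom)$ be the $^*$-algebra of
those linear maps $\Dom \to \Dom$ that have an adjoint $\Dom \to \Dom$. A
Hermitian element $a$ of it is positive if $\skal{\phi}{a\phi} \ge 0$ for all
$\phi \in \Dom$. For a set $X$, the $^*$-algebra $\CC^X$ carries the pointwise
operations and order. A \emph{faithful representation} of $\A$ \emph{as operators}
or \emph{as functions} is a unital $^*$-homomorphism $\pi$ from $\A$ to some
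$\mathcal{L}^*(\Dom)$ or $\CC^X$, respectively, such that for all $v \in \AH$
\begin{equation}\label{eq:faithful}
  \pi(v) \ge 0 \quad\Longleftrightarrow\quad v \ge 0.
\end{equation}
Such a $\pi$ is injective, because the order is antisymmetric and
$\A = \AH \oplus \mathrm{i}\AH$. We extend real linear functionals $\omega$ on
$\AH$ complex-linearly to $\A$, so that $\omega(a^*) = \overline{\omega(a)}$.

\subsection{Representation by Operators}

Here it only remains to carry out the GNS construction.

\begin{theorem}[{\cite[Thm.~4.10]{Sch19}}]\label{thm:op}
Among the $\sigma$-bounded ordered $^*$-algebras, those that admit a faithful
representation as operators are exactly the closed ones.
\end{theorem}

\begin{proof}
The order of $\mathcal{L}^*(\Dom)$ is Archimedean, so \eqref{eq:faithful} forces
$\A$ to be closed. Conversely, let $\A$ be closed. Consider the space $F$ of
finitely supported families $f = (f_\omega)$ in $\A$, indexed by the positive
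linear functionals $\omega$ on $\AH$, with the positive semidefinite Hermitian
form
\[
  \skal{f}{g} := \sum\nolimits_\omega \omega(f_\omega^*\, g_\omega).
\]
The algebra $\A$ acts on $F$ by left multiplication, and
$\skal{f}{ag} = \skal{a^*f}{g}$. By the Cauchy--Schwarz inequality, the vectors of
length $0$ are those orthogonal to all of $F$, so they form an invariant subspace
$N$. We obtain a unital $^*$-homomorphism $\pi \colon \A \to \mathcal{L}^*(F/N)$.
If $v \ge 0$, then $\skal{f}{vf} \ge 0$ for all $f \in F$. If $v \in \AH$ is not
positive, then Theorem~\ref{thm:vs} gives a positive $\omega$ with
$\omega(v) < 0$, and the family $f$ whose only non-zero entry is
$f_\omega = \Unit$ satisfies $\skal{f}{vf} = \omega(v) < 0$. This proves
\eqref{eq:faithful}.
\end{proof}

\subsection{Representation by Functions}

If the cone is stable under multiplication with squares and all elements are
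bounded, then the lexicographic maximum is automatically multiplicative:

\begin{proposition}\label{prop:char}
Let $\R$ be a commutative unital real algebra and $C$ a cone in $\R$ with
$\Unit \in C$, $-\Unit \notin C$, and $a^2 C \subseteq C$ for all $a \in \R$.
Suppose that for every $x \in \R$ there is $t > 0$ with $x \preceq t\Unit$. Then
there is a unital algebra homomorphism $\omega \colon \R \to \RR$ that is
non-negative on $C$.
\end{proposition}

\begin{proof}
The constant sequence $u_n := \Unit$ is exhausting, and $\Unit \preceq t\Unit$
fails for $t < 1$ because $-\Unit \notin C$. So Lemma~\ref{lem:max} with
$y = \Unit$ yields a lexicographic maximum $\omega$ of $K$, and
$\omega(\Unit) = 1$. As $(x_i)_{i\in I}$ is a basis, it suffices to prove by
transfinite induction on $i$ that
\begin{equation}\label{eq:mult}
  \omega(a x_i) = \omega(a)\,\omega(x_i) \qquad\text{for all } a \in \R.
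\end{equation}
Assume this for all indices $j < i$ and fix $a \in \R$. For real $t$ near $0$,
the formula
\[
  \rho_t(x) := \frac{\omega\big((\Unit + ta)^2\, x\big)}
                    {\omega\big((\Unit + ta)^2\big)}
\]
has a strictly positive denominator and defines an element $\rho_t$ of $K$. The
induction hypothesis, applied to $(\Unit+ta)^2$, gives
$\rho_t(x_j) = \omega(x_j)$ for all $j < i$. By \eqref{eq:lex} we get
$\rho_t(x_i) \le \omega(x_i) = \rho_0(x_i)$. So $t \mapsto \rho_t(x_i)$ has a
local maximum at $t = 0$, and its derivative
$2\,\omega(ax_i) - 2\,\omega(a)\,\omega(x_i)$ at this point vanishes.
\end{proof}

The unbounded case reduces to this one. We simply declare the elements $v + u_n$
of Lemma~\ref{lem:seq} to be negative. This makes every element bounded, and in a
radical algebra it does not make $-\Unit$ positive.

\begin{theorem}[{\cite[Prop.~4.20, Thm.~4.29]{Sch19}}]\label{thm:fun}
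Among the $\sigma$-bounded commutative ordered $^*$-algebras, those that admit a
faithful representation as functions are exactly the closed radical ones.
\end{theorem}

\begin{proof}
Both properties hold in $\CC^X$ and pass to $\A$ by \eqref{eq:faithful}.
Conversely, let $\A$ be closed and radical. Then $\R := \AH$ is a commutative
real algebra. Let $X$ be the set of positive unital algebra homomorphisms
$\R \to \RR$. Setting $\pi(a)(\omega) := \omega(a)$ defines a unital
$^*$-homomorphism $\pi \colon \A \to \CC^X$ that preserves positivity. To prove
\eqref{eq:faithful}, we have to find, for given $v \in \R \setminus \R^+$, some
$\omega \in X$ with $\omega(v) < 0$.

Take $(u_n)_{n\in\NN}$ from Lemma~\ref{lem:seq} and put
$w_n := v + u_n \notin \R^+$. Let $\Sigma$ be the set of finite sums of squares
in $\R$, so that $\Sigma\,\R^+ \subseteq \R^+$, and define
\begin{equation}\label{eq:C}
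  C := \{\, m - s\,w_n \mid m \in \R^+,\ s \in \Sigma,\ n \in \NN \,\}.
\end{equation}
This set contains $\R^+$ and is stable under multiplication with squares, hence
also with non-negative scalars. It is closed under sums, because for $k \ge n$ we
can write $m - s w_n = \big(m + s(u_k - u_n)\big) - s w_k$. So $C$ is a cone. We
check the two remaining hypotheses of Proposition~\ref{prop:char}.

First, $-\Unit \notin C$. Otherwise $s w_n = \Unit + m$ for some $s$, $m$, $n$ as
in \eqref{eq:C}, and then $(\Unit + m)\, w_n = s\,w_n^2 \ge 0$. As $\A$ is
radical, this would give $w_n \ge 0$, which is false.

Second, $-w_n \in C$ means that $u_n \preceq -v$. Since $(u_n)_{n\in\NN}$ is
exhausting for $\R^+$, it follows that
\begin{equation}\label{eq:unit}
  \text{for every } x \in \R \text{ there is } t > 0 \text{ with } x \preceq -t v.
\end{equation}
In particular $-rv - v^2 \in C$ for some $r > 0$. Adding $(v + r\Unit)^2 \in C$
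gives $rv + r^2\Unit \in C$, i.e.\ $-v \preceq r\Unit$. By \eqref{eq:unit}, every
$x \in \R$ therefore satisfies $x \preceq tr\Unit$ for some $t > 0$.

Proposition~\ref{prop:char} now yields a unital algebra homomorphism $\omega$
that is non-negative on $C \supseteq \R^+$, so $\omega \in X$. Finally,
\eqref{eq:unit} for $x = \Unit$ gives $1 \le -t\,\omega(v)$ with $t > 0$, and
thus $\omega(v) < 0$.
\end{proof}

\end{document}
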